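\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\mbar}{\mathbf{m}}
\newcommand{\xbar}{\mathbf{x}}
\newcommand{\ybar}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\extr}{\mathcal{E}}

\begin{document}

\title[The Largest Resurgence]{The Largest Resurgence of a Square-Free Monomial Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the resurgence of a square-free monomial ideal can be. For such an ideal $I \subseteq \field[x_1,\ldots,x_n]$ we show that $I^{(s)} \subseteq I^r$ whenever $s/r \geq \lfloor (n+1)^2/4 \rfloor/n$. This constant is about a quarter of the one given by the theorem of Ein-Lazarsfeld-Smith and Hochster-Huneke, and it is optimal: it is the resurgence of a star configuration, which for odd $n$ is the only extremal ideal. We also show that the largest resurgence of a square-free monomial ideal with $q \geq 11$ generators is $\frac12\lceil q/2 \rceil$, and that this formula fails for $q=10$.
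\end{abstract}

\maketitle

\section{Introduction}

The containment problem asks which symbolic powers of an ideal lie in a given ordinary power. Let $R = \field[x_1,\ldots,x_n]$, where $\field$ is a field, and let $I$ be a non-zero proper homogeneous radical ideal. Its \emph{$s$-th symbolic power} is
\[ I^{(s)} = R \cap \bigcap_{P \in \operatorname{Ass}(I)} I^s R_P. \]
Ein-Lazarsfeld-Smith \cite{ELS} and Hochster-Huneke \cite{HoHu} proved that $I^{(er)} \subseteq I^r$ for all $r$, where $e$ is the big height of $I$. It follows that $I^{((n-1)r)} \subseteq I^r$ for every such ideal when $n \geq 2$. To measure how much can be saved for a particular ideal, Bocci and Harbourne \cite{BH} introduced the \emph{resurgence}
\[ \rho(I) = \sup\{ s/r \mid I^{(s)} \not\subseteq I^r \}. \]
They also showed that neither $e$ nor $n-1$ can be replaced by a smaller constant in general.

Square-free monomial ideals are a standard test case for the problem. They satisfy Harbourne's containment $I^{(er-e+1)} \subseteq I^r$ (see \cite{Primer}) and the refinements of it proved by Cooper-Embree-H\`a-Hoefel \cite{CEHH}. H\`a and Trung \cite{HT} showed that $\rho(I)$ is also at most the largest degree of a minimal generator of $I$, and DiPasquale-Francisco-Mermin-Schweig \cite{DFMS} expressed the asymptotic version of the resurgence through linear programs. The bound $\rho(I) \leq e$ is optimal for these ideals, but the examples that show this have many more than $e$ variables. It therefore does not answer the following extremal question.

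\begin{q}\label{q:main}
What is the largest resurgence of a square-free monomial ideal
\begin{enumerate}
\item in $n$ variables?
\item with $q$ generators?
\end{enumerate}
\end{q}

Part (1) asks for the optimal form of the containment $I^{((n-1)r)} \subseteq I^r$ within this class. We do not know of a place where it is posed in exactly these words. The results above give the upper bound $n-1$, or $(n+1)/2$ for unmixed ideals, whereas star configurations give a lower bound near $n/4$ (see \cite{BH,LM}). Part (2) is taken up by Chau-Duval-Faridi-Holleben-Morey-\c{S}ega \cite{CDFHMS}. They show that the maximum is attained by one ideal $\extr_q$ in $2^q-1$ variables, which yields explicit bounds when $q$ is small enough for computation.

We describe these two families of examples in Section~\ref{sec:examples}. Section~\ref{sec:rounding} contains the main tool, a rule for rounding one exponent vector to $r$ square-free ones. In Section~\ref{sec:variables} we use it to answer part (1). Put
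\[ \theta_n = \frac1n \left\lfloor \frac{(n+1)^2}{4} \right\rfloor. \]
Our main result combines Theorem~\ref{thm:variables}, Corollary~\ref{cor:variables} and Theorem~\ref{thm:unique}:

\begin{thm}
Let $n \geq 2$ and let $I \subseteq \field[x_1,\ldots,x_n]$ be a square-free monomial ideal. Then
\[ I^{(s)} \subseteq I^r \quad \text{whenever } s \geq \theta_n r. \]
The largest resurgence of such an ideal is exactly $\theta_n$. It is attained by the star configuration of height $\lfloor n/2 \rfloor + 1$, and by no other ideal if $n$ is odd.
\end{thm}

No assumption is made on the heights of the associated primes or on the degrees of the generators, and the containment holds for every $r$, not only asymptotically. Section~\ref{sec:generators} treats part (2), where the answer has a different form (Theorem~\ref{thm:generators}):

\begin{thm}
Let $q \geq 11$. Every square-free monomial ideal $I$ with at most $q$ generators satisfies
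\[ \rho(I) \leq \rho(\extr_q) = \frac12 \left\lceil \frac q2 \right\rceil. \]
The formula for $\rho(\extr_q)$ is false for $q = 10$.
\end{thm}

We do not determine $\rho(\extr_q)$ for $q \leq 10$. We obtain the least exponent $s$ that works for all ideals in $n$ variables only when $r$ lies in an arithmetic progression (see Corollary~\ref{cor:variables}).

\section{The Extremal Examples}\label{sec:examples}

In this section we fix notation and prove the lower bounds. From now on, all square-free monomial ideals are non-zero and proper, and $r$ and $s$ are positive integers.

Let $\NN$ be the set of non-negative integers and let $[n] = \{1,\ldots,n\}$. For $\abar \in \NN^n$ and $B \subseteq [n]$ we write $\xbar^\abar = x_1^{a_1}\cdots x_n^{a_n}$ and $\abar(B) = \sum_{i \in B} a_i$. We call $B$ a \emph{cover} of a square-free monomial ideal $I$ if $I$ is contained in the prime $P_B = (x_i \mid i \in B)$. Both $I$ and its symbolic powers are intersections over covers, namely $I^{(s)} = \bigcap_B P_B^s$ (see, e.g., \cite[Theorem 3.7]{CEHH}). Hence
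\begin{equation}\label{eq:membership}
\xbar^\abar \in I^{(s)} \iff \abar(B) \geq s \text{ for every cover $B$ of $I$}.
\end{equation}

Note that
\[ \theta_n = \frac{n+2}{4} \ \text{ for even $n$} \qquad\text{and}\qquad \theta_n = \frac{n+2}{4} + \frac{1}{4n} \ \text{ for odd $n$}. \]
In particular, $\theta_1 \leq \theta_2 \leq \theta_3 \leq \cdots$.

\begin{defn}
For $1 \leq h \leq n$, the \emph{star configuration} of height $h$ is the ideal $I_{n,h} = \bigcap_{|B| = h} P_B$. It is generated by all square-free monomials of degree $n-h+1$.
\end{defn}

The resurgence of these ideals is known \cite{BH,LM}. We include the short computation that we need.

\begin{prop}\label{prop:star}
Let $n \geq 2$ and $I = I_{n,\lfloor n/2 \rfloor + 1}$. Suppose that $n$ and $r$ are both even, or that $n$ divides $r$. Then $\theta_n r$ is an integer and $I^{(\theta_n r - 1)} \not\subseteq I^r$.
\end{prop}

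\begin{proof}
Let $h = \lfloor n/2 \rfloor + 1$ and $d = n-h+1$, so that $hd = n\theta_n$. By the hypothesis, $c = dr/n$ is a positive integer, and $hc = \theta_n r$. The monomial $(x_1 \cdots x_n)^c/x_1$ lies in $I^{(hc-1)}$ by \eqref{eq:membership}. Its degree is $dr-1$, so it does not lie in $I^r$.
\end{proof}

\begin{defn}[see \cite{CDFHMS}]
Take one variable $y_A$ for each non-empty subset $A \subseteq [q]$. The \emph{$q$-extremal ideal} $\extr_q$ is generated by the $q$ monomials $\prod_{A \ni j} y_A$, where $j \in [q]$.
\end{defn}

\begin{prop}\label{prop:extremal}
Let $r \geq 2$ and $s = (r-1)\lceil q/r \rceil$. Then $\extr_q^{(s)} \not\subseteq \extr_q^r$. In particular, $\rho(\extr_q) \geq \frac12 \lceil q/2 \rceil$ for all $q$, and $\rho(\extr_{10}) \geq 8/3$.
\end{prop}

\begin{proof}
Let $f$ be the monomial in which $y_A$ has exponent $r-1$ if $|A| \leq r$, and exponent $s$ otherwise. A cover of $\extr_q$ corresponds to a family of sets with union $[q]$. Such a family contains a set with more than $r$ elements, or else it has at least $\lceil q/r \rceil$ members. Thus $f \in \extr_q^{(s)}$.

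Now take a product of $r$ generators and let $A$ be the set of indices that occur in it. Then $|A| \leq r$ and $y_A^r$ divides the product, so the product does not divide $f$. Thus $f \notin \extr_q^r$. The last assertions are the cases $r=2$ and $(q,r) = (10,3)$.
\end{proof}

\section{Rounding Exponent Vectors}\label{sec:rounding}

The usual way to show that $\xbar^\abar$ lies in an $r$-th power is to divide each exponent by $r$ and round down, as in \cite{Primer} and \cite[Theorem 4.2]{CEHH}. This produces $r$ equal factors and discards all remainders. In this section we distribute the remainders among $r$ different factors.

A remainder $a_i < r$ allows $x_i$ to appear in $a_i$ of the factors, so $x_i$ must be left out of $r-a_i$ of them. We decide which ones by McNaughton's wrap-around rule from scheduling theory \cite{McN}. The sharp constant depends on the order in which the rule is applied: the smallest exponent comes first, and the others follow in decreasing order.

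\begin{lemma}\label{lem:rounding}
Let $n \geq 1$ and let $\abar \in \NN^n$ satisfy $a_i < r$ for all $i$. There are subsets $J_0,\ldots,J_{r-1}$ of $[n]$ with the following properties.
\begin{enumerate}
\item Each $i$ belongs to exactly $r - a_i$ of the sets $J_k$.
\item $\abar(J_k) < \theta_n r$ for all $k$.
\item If $n \geq 3$ is odd and $\abar(J_k) \geq (n+2)r/4$ for some $k$, then
\[ \left| \frac{a_i}{r} - \frac{n+1}{2n} \right| \leq 2n\left(\theta_n - \frac{\abar(J_k)}{r}\right) \quad\text{for all $i$}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we index the coordinates by $0,\ldots,n-1$. Put $\ell_i = 1 - a_i/r \in (0,1]$ and choose the indexing so that
\begin{equation}\label{eq:order}
\ell_1 \leq \ell_2 \leq \cdots \leq \ell_{n-1} \leq \ell_0.
\end{equation}
Let $z_{-1} = 0$ and $z_i = \ell_0 + \cdots + \ell_i$. Define $J_k$ to be the set of all $i$ for which the interval $[z_{i-1},z_i)$ meets $k/r + \ZZ$. This interval contains exactly $r-a_i$ points of $\frac1r\ZZ$, and no two of them are congruent modulo $1$. This proves (1).

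Fix $k$ with $J_k \neq \emptyset$ and write $J_k = \{t_0 < t_1 < \cdots < t_p\}$. Then $k/r + j$ lies in the interval with index $t_j$. Let $\sigma = 0$ if $t_0 = 0$, and let $\sigma = k/r$ otherwise. For $0 \leq j \leq p$ put
\[ b_j = \ell_{t_j}, \qquad w_j = z_{t_j} - \sigma - j, \qquad \Psi_j = \frac{t_j+3}{4} - \sum_{i=0}^j (1-b_i). \]
Every $w_j$ is positive. Moreover,
\begin{equation}\label{eq:load}
\frac{\abar(J_k)}{r} = \frac{t_p+3}{4} - \Psi_p \leq \frac{n+2}{4} - \Psi_p.
\end{equation}
So if $\Psi_p > 0$, then (2) holds for this $k$ and the hypothesis of (3) fails. We will see that $\Psi_p > 0$ in all situations but one.

Let $j \geq 1$. By \eqref{eq:order},
\[ 1 + w_j - w_{j-1} = \sum_{t_{j-1} < i \leq t_j} \ell_i \leq (t_j - t_{j-1})\, b_j. \]
Since $b + 1/(4b) \geq 1$ for all $b>0$, it follows that
\begin{equation}\label{eq:step}
\Psi_j - \Psi_{j-1} \geq b_j - 1 + \frac{1 + w_j - w_{j-1}}{4b_j} \geq \frac{w_j - w_{j-1}}{4b_j}.
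\end{equation}
We have $b_1 \leq \cdots \leq b_p$. Hence, for $1 \leq j < p$, the inequality $\Psi_j \geq w_j/(4b_j)$ implies the same inequality for $j+1$. Consequently,
\begin{equation}\label{eq:propagate}
\text{if $\Psi_j \geq \frac{w_j}{4b_j}$ for some $j \geq 1$, then $\Psi_p > 0$.}
\end{equation}

\medskip
\noindent\emph{Case 1: $t_0 \geq 1$.} Here $\Psi_0 \geq b_0 > 0$, so we may assume that $p \geq 1$. We have $w_0 \leq b_0 \leq b_1$. The first inequality in \eqref{eq:step} gives
\[ \Psi_1 - \frac{w_1}{4b_1} \geq b_0 + b_1 - 1 + \frac{1-b_0}{4b_1}. \]
The right hand side is an affine function of $b_0 \in [0,b_1]$. At $b_0 = 0$ it equals $b_1 - 1 + 1/(4b_1) \geq 0$. At $b_0 = b_1$ it equals $(8b_1^2 - 5b_1 + 1)/(4b_1) > 0$. Thus it is non-negative, and $\Psi_p > 0$ by \eqref{eq:propagate}.

\medskip
In the remaining cases $t_0 = 0$, so $\sigma = 0$. Put
\[ \eps_i = \ell_i - \tfrac12, \qquad E_j = \sum_{i=0}^{t_j} \eps_i, \qquad F_j = \sum_{i=0}^{j} \eps_{t_i}. \]
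The definitions give $w_j = \frac12(t_j+1-2j) + E_j$ and $\Psi_j = \frac14(t_j+1-2j) + F_j$. Hence
\begin{equation}\label{eq:identity}
2\Psi_j = w_j + 2F_j - E_j.
\end{equation}
We also note the following consequence of \eqref{eq:order}:
\begin{equation}\label{eq:pair}
\text{if $i \geq 1$ and $t_i \geq 2i$, then $2\eps_{t_i} \geq \eps_{2i-1} + \eps_{2i}$.}
\end{equation}

\medskip
\noindent\emph{Case 2: $t_0 = 0$ and $\eps_0 \geq 0$.} Let $j$ be the largest index in $\{1,\ldots,p\}$ with $b_j \leq 1/2$, or let $j = 0$ if there is none. Then $\eps_i \leq 0$ for $1 \leq i \leq t_j$. We claim that $2F_j \geq E_j$.

For $1 \leq i \leq j$ we have $i < z_{t_i} \leq 1 + t_i/2$, and so $t_i \geq 2i-1$. Let $g$ be the largest $i \in \{1,\ldots,j\}$ with $t_i = 2i-1$, or let $g=0$ if there is none. If $g \geq 1$ then $E_g = w_g > 0$, and if $g = 0$ then $E_g = \eps_0 \geq 0$. The terms of $E_g$ that are missing from $F_g$ are non-positive. Therefore $2F_g \geq 2E_g \geq E_g$.

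For $g < i \leq j$ we have $t_i \geq 2i$, so \eqref{eq:pair} gives
\[ 2(F_j - F_g) \geq \sum_{i=2g+1}^{2j} \eps_i \geq \sum_{t_g < i \leq t_j} \eps_i = E_j - E_g. \]
The second inequality holds because the second sum contains all terms of the first, and its other terms are non-positive. This proves the claim.

By \eqref{eq:identity} we now have $\Psi_j \geq w_j/2 > 0$, and we are done if $j = p$. Otherwise $b_{j+1} > 1/2$, so $\Psi_j \geq w_j/(4b_{j+1})$. Then \eqref{eq:step} gives $\Psi_{j+1} \geq w_{j+1}/(4b_{j+1})$, and $\Psi_p > 0$ by \eqref{eq:propagate}.

\medskip
\noindent\emph{Case 3: $t_0 = 0$ and $\eps_0 < 0$.} Now $\eps_i \leq \eps_0 < 0$ for all $i$. Thus $i < z_{t_i} < (t_i+1)/2$, and so $t_i \geq 2i$ for $0 \leq i \leq p$. By \eqref{eq:pair},
\begin{equation}\label{eq:case3}
2F_p \geq \eps_0 + \sum_{i=0}^{2p} \eps_i.
\end{equation}
If $t_p > 2p$, then $\eps_0 \geq \eps_{t_p}$ and the right hand side of \eqref{eq:case3} is at least $E_p$. In that event $\Psi_p \geq w_p/2 > 0$ by \eqref{eq:identity}.

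It remains to consider $t_p = 2p$. Let $N = 2p+1 \leq n$. The mean of $\eps_0,\ldots,\eps_{2p}$ is
\[ \bar\eps = \frac{E_p}{N} = \frac{w_p}{N} - \frac{1}{2N}, \]
and $\eps_0 \geq \bar\eps$. From \eqref{eq:identity} and \eqref{eq:case3} we get $2\Psi_p \geq w_p + \eps_0$. As $N$ is odd, the equality in \eqref{eq:load} yields
\begin{equation}\label{eq:gap}
\theta_N - \frac{\abar(J_k)}{r} = \Psi_p + \frac{1}{4N} \geq \frac{w_p + \eps_0 - \bar\eps}{2} > 0.
\end{equation}
Since $\theta_N \leq \theta_n$, this completes the proof of (2).

Under the hypothesis of (3) we must be in this last situation. We must also have $N = n$, because $\theta_{n-1} < (n+2)/4$. The largest of the $\eps_i$ is $\eps_0$, so $|\eps_i - \bar\eps| \leq (n-1)(\eps_0 - \bar\eps)$ for all $i$. Therefore
\[ \left| \frac{a_i}{r} - \frac{n+1}{2n} \right| = \left| \eps_i + \frac{1}{2n} \right| \leq (n-1)(\eps_0 - \bar\eps) + \frac{w_p}{n}, \]
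and (3) follows from \eqref{eq:gap}.
\end{proof}

\section{The Optimal Containment in $n$ Variables}\label{sec:variables}

In this section we prove the main containment, derive some consequences, and identify the extremal ideal when $n$ is odd.

\begin{thm}\label{thm:variables}
If $I \subseteq \field[x_1,\ldots,x_n]$ is a square-free monomial ideal and $s \geq \theta_n r$, then $I^{(s)} \subseteq I^r$.
\end{thm}

\begin{proof}
Take a monomial $\xbar^\abar \in I^{(s)}$ and let $V = \{ i \mid a_i < r \}$. If $V$ is empty, then $\xbar^\abar$ is divisible by $(x_1 \cdots x_n)^r \in I^r$. Otherwise we apply Lemma~\ref{lem:rounding} to the coordinates in $V$. We obtain sets $J_0,\ldots,J_{r-1} \subseteq V$ with
\[ \abar(J_k) < \theta_{|V|}\, r \leq \theta_n r \leq s. \]
Let $g_k$ be the product of the variables $x_i$ with $i \in [n] \setminus J_k$. Every cover $B$ of $I$ has $\abar(B) \geq s$, so it is not contained in $J_k$. Hence $g_k \in P_B$ for every cover $B$, which means that $g_k \in I$.

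By Lemma~\ref{lem:rounding}(1), the exponent of $x_i$ in $g_0 \cdots g_{r-1}$ is $\min(a_i,r)$. So this product divides $\xbar^\abar$, and $\xbar^\abar \in I^r$.
\end{proof}

\begin{cor}[Question \ref{q:main}(1)]\label{cor:variables}
For $n \geq 2$, the largest resurgence of a square-free monomial ideal in $n$ variables is $\theta_n$. If $n$ and $r$ are both even, or if $n$ divides $r$, then $\theta_n r$ is the least $s$ such that $I^{(s)} \subseteq I^r$ for all such ideals.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:variables} with Proposition~\ref{prop:star}.
\end{proof}

Let $\mathcal N \subseteq \mathbb R^n$ be the Newton polyhedron of $I$, that is, the convex hull of the exponent vectors of its monomials. The \emph{symbolic polyhedron} $\mathcal Q$ of \cite{CEHH} consists of all $\ybar \in \mathbb R^n_{\geq 0}$ with $\ybar(B) \geq 1$ for every cover $B$. It follows from \cite[Proposition 6.4]{CEHH} that $e\mathcal Q \subseteq \mathcal N$, where $e$ is the big height. We obtain a scaling factor that depends only on $n$.

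\begin{cor}\label{cor:polyhedron}
Every square-free monomial ideal in $n$ variables satisfies $\theta_n \mathcal Q \subseteq \mathcal N$.
\end{cor}

\begin{proof}
Rational points are dense in $\mathcal Q$ and $\mathcal N$ is closed, so it suffices to consider a rational point $\ybar \in \mathcal Q$. Choose $r$ such that $s = \theta_n r$ and $s\ybar$ are integral. Then $\xbar^{s\ybar} \in I^{(s)} \subseteq I^r$, and hence $s\ybar \in r\mathcal N$.
\end{proof}

\begin{rem}
The constant $n/4$ also appears in the work of Hof-Kern-Kurz-Pashkovich-Paulusma \cite{HKKPP}, as a bound for a different linear programming invariant of a monotone set system, its critical threshold value. A statement about polyhedra such as Corollary~\ref{cor:polyhedron} controls only the integral closures of the powers of $I$. Remark~\ref{rem:asymptotic} shows how much weaker this can be than a bound on $\rho(I)$.
\end{rem}

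The next corollary applies locally to any union of strata of a simple normal crossings divisor on a smooth variety.

\begin{cor}
Let $A$ be a regular local ring containing a field, and let $y_1,\ldots,y_n$ be part of a regular system of parameters. If a non-zero proper ideal $J \subseteq A$ is generated by square-free monomials in $y_1,\ldots,y_n$, then $J^{(s)} \subseteq J^r$ whenever $s \geq \theta_n r$.
\end{cor}

\begin{proof}
Let $\field$ be a subfield of $A$. Since the $y_i$ form a regular sequence, the map $R \to A$ sending $x_i$ to $y_i$ is flat \cite{Ha}. Write $J = IA$ with $I$ a square-free monomial ideal. Flat extension commutes with finite intersections, so $J = \bigcap_B P_BA$. Each $P_BA$ is a prime generated by a regular sequence, so its powers are primary. Thus $J^{(s)} = \bigcap_B P_B^sA = I^{(s)}A$, and we apply Theorem~\ref{thm:variables}.
\end{proof}

\begin{thm}\label{thm:unique}
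Let $n \geq 3$ be odd and let $I \subseteq \field[x_1,\ldots,x_n]$ be a square-free monomial ideal with $\rho(I) = \theta_n$. Then $I = I_{n,(n+1)/2}$.
\end{thm}

\begin{proof}
Let $h = (n+1)/2$. Choose a sequence of triples $(\abar,s,r)$ such that $\xbar^\abar \in I^{(s)} \setminus I^r$, $s/r > (n+2)/4$ and $s/r \to \theta_n$. By Theorem~\ref{thm:variables} we always have $s/r < \theta_n$, so $r \to \infty$.

Follow the proof of Theorem~\ref{thm:variables} for one of these triples. Since $\xbar^\abar \notin I^r$, the set $V$ is non-empty and $\abar(J_k) \geq s$ for some $k$. As $\theta_{n-1} < s/r$, this forces $V = [n]$. Lemma~\ref{lem:rounding}(3) now shows that
\[ a_i/r \to h/n \quad\text{for all $i$}. \]
If $B$ is a cover of $I$, then $\abar(B) \geq s$, and in the limit $|B|\,h/n \geq \theta_n = h^2/n$. So every cover has at least $h$ elements. Since $n-h+1 = h$, every square-free monomial of degree $h$ lies in $I$. In other words, $I_{n,h} \subseteq I$.

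Suppose that the inclusion is strict. Then $I$ contains a square-free monomial $f$ of degree at most $h-1$. Let $j = \lfloor r/4 \rfloor$. Because $1/2 < h/n \leq 2/3$, we have $j \leq a_i \leq r-j$ for all $i$ once $r$ is large. Then $\xbar^\abar/f^j$ is a monomial with all exponents at most $r-j$, and its degree is at least
\[ hr - o(r) - (h-1)j \geq h(r-j). \]
Choose a divisor of it of degree $h(r-j)$. List the variables of this divisor with multiplicity, keeping equal variables adjacent, and deal them cyclically into $r-j$ piles. Each pile receives $h$ distinct variables. Hence $\xbar^\abar/f^j \in I_{n,h}^{r-j}$ and $\xbar^\abar \in I^r$, a contradiction.
\end{proof}

\section{Ideals with $q$ Generators}\label{sec:generators}

In this section we answer the second part of Question~\ref{q:main} for $q \geq 11$. The argument is an integral version of the analysis of the greedy algorithm for set cover (see \cite{Chv}), combined with direct estimates for at most three generators.

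Throughout, $I$ is generated by square-free monomials $f_1,\ldots,f_q$, which need not be distinct. We fix $r \geq 2$ and a monomial $\xbar^\abar \notin I^r$. For $U \subseteq [q]$, let $c(U)$ be the minimum of $\abar(B)$ over all $B \subseteq [n]$ such that $f_j \in P_B$ for every $j \in U$. Then $c(\emptyset) = 0$ and $c(U \cup U') \leq c(U) + c(U')$. By \eqref{eq:membership}, we have $\xbar^\abar \in I^{(s)}$ if and only if $s \leq c([q])$. Our task is thus to bound $c([q])$.

\begin{lemma}\label{lem:witness}
If $\mbar \in \NN^q$ has coordinate sum $r$, then there is a non-empty subset $S$ of the support of $\mbar$ with $c(S) \leq \mbar(S) - 1$.
\end{lemma}

\begin{proof}
The monomial $f_1^{m_1} \cdots f_q^{m_q}$ does not divide $\xbar^\abar$, so some variable $x_i$ appears in it with exponent greater than $a_i$. Take for $S$ the set of all $j$ such that $m_j > 0$ and $x_i$ divides $f_j$.
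\end{proof}

\begin{lemma}\label{lem:small}
If $|U| \leq 2$, then $c(U) \leq r-1$. If $|U| = 3$, then $c(U) \leq (4r-2)/3$.
\end{lemma}

\begin{proof}
We may assume that $c(U) \geq r$, so that $\sum_{j \in U} c(\{j\}) \geq r$. If $|U| \leq 2$, choose $\mbar$ supported on $U$ with sum $r$ and with $m_j \leq c(\{j\})$ for all $j$. Then $\mbar(S) \leq c(S)$ for all $S \subseteq U$, contradicting Lemma~\ref{lem:witness}.

Now let $|U| = 3$ and put $d_j = c(U \setminus \{j\})$. We have $d_i + d_j \geq c(U) \geq r$ for $i \neq j$, and $d_j + c(\{j\}) \geq r$. Suppose that $\sum_j d_j \geq 2r$. Then the three numbers $l_j = \max(0, r-d_j)$ have sum at most $r$, no matter how many of them are positive, and $l_j \leq c(\{j\})$. We can therefore choose $\mbar$ supported on $U$ with sum $r$ and with $l_j \leq m_j \leq c(\{j\})$. Again $\mbar(S) \leq c(S)$ for all $S \subseteq U$, which is impossible. So $\sum_j d_j \leq 2r-1$, and $c(U)$ is at most the sum of the two smallest $d_j$.
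\end{proof}

For a positive integer $v$, let $\varphi(v) = \lceil r/v \rceil - 1/r$. This is a non-increasing function of $v$.

\begin{lemma}\label{lem:greedy}
Let $U \subseteq [q]$ have $u \geq 1$ elements. There is a non-empty set $S \subseteq U$ such that
\[ c(S) \leq |S|\,\varphi(u) \qquad\text{and}\qquad c(S) \leq r - 1 - |U \setminus S| \lfloor r/u \rfloor. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:witness} to a vector $\mbar$ supported on $U$, with sum $r$, whose entries on $U$ are $\lfloor r/u \rfloor$ or $\lceil r/u \rceil$. The first inequality follows because $|S| \leq r$. The second follows from $\mbar(S) = r - \mbar(U \setminus S)$.
\end{proof}

\begin{prop}\label{prop:potential}
Let $U \subseteq [q]$ have $u$ elements.
\begin{enumerate}
\item If $r = 2$, then $c(U) \leq (u+1)/2$.
\item If $r = 3$, then $c(U) \leq (2u+4)/3$.
\item If $r \geq 4$ and $u \geq 4$, then $c(U) \leq \Phi(u)$, where
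\[ \Phi(u) = \frac{7r}{4} - \frac{9}{10} + \sum_{v=5}^{u} \varphi(v). \]
\end{enumerate}
\end{prop}

\begin{proof}
Statements (1) and (2) hold for $u < r$ by Lemma~\ref{lem:small}. For $u \geq r$ we have $\varphi(u) = (r-1)/r$, and they follow by induction from the first inequality of Lemma~\ref{lem:greedy}.

We also prove (3) by induction on $u$. Take $S$ as in Lemma~\ref{lem:greedy} and let $k = |U \setminus S|$. Then $c(S) \leq \sum_{v=k+1}^u \varphi(v)$, so the inductive hypothesis settles the case $k \geq 4$.

If $k = 3$, then by Lemma~\ref{lem:small} it suffices to check that
\[ \frac{4r-2}{3} + \varphi(4) \leq \frac{7r}{4} - \frac{9}{10}. \]
For $r \geq 6$ this follows from $\varphi(4) \leq (r+3)/4$. For $r=4$ it reads $65/12 \leq 6.1$, and for $r=5$ it reads $7.8 \leq 7.85$.

If $k \leq 2$, then Lemma~\ref{lem:small} and the second inequality of Lemma~\ref{lem:greedy} give $c(U) \leq 2r - 2 - \lfloor r/u \rfloor$. This is at most $7r/4 - 5/4$ when $u = 4$, at most $9r/5 - 6/5$ when $u = 5$, and at most $2r-2$ when $u \geq 6$. Since $\varphi(v) \geq r/v - 1/4$, these three numbers are at most $\Phi(4)$, $\Phi(5)$ and $\Phi(6)$, respectively.
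\end{proof}

\begin{thm}[Question \ref{q:main}(2)]\label{thm:generators}
Let $q \geq 11$ and let $I$ be a square-free monomial ideal with at most $q$ generators. Then $I^{(s)} \subseteq I^r$ whenever $s/r > \frac12 \lceil q/2 \rceil$. Moreover $\rho(\extr_q) = \frac12 \lceil q/2 \rceil$, whereas $\rho(\extr_{10}) > \frac12 \lceil 10/2 \rceil$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:extremal}, only the containment needs proof. It is trivial for $r=1$. For $r \geq 2$ we must show that the integer $c([q])$ is at most $\frac r2 \lceil q/2 \rceil$.

For $r = 2$ this is Proposition~\ref{prop:potential}(1). For $r = 3$ we use Proposition~\ref{prop:potential}(2). If $q \geq 16$, then $(2q+4)/3 \leq 3q/4$. For $q = 11,\ldots,15$, the values of $\lfloor (2q+4)/3 \rfloor$ are $8, 9, 10, 10, 11$, and those of $\frac32 \lceil q/2 \rceil$ are $9, 9, 10.5, 10.5, 12$.

Let $r \geq 4$. We first claim that $\Phi(12) < 3r + \frac12$. With $M(r) = \sum_{v=5}^{12} \lfloor (r-1)/v \rfloor$, the claim is equivalent to
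\begin{equation}\label{eq:twelve}
M(r) + \frac{8(r-1)}{r} < \frac{5r}{4} + \frac75.
\end{equation}
Since $\sum_{v=5}^{12} 1/v < 1.02$, the left hand side is less than $1.02r + 6.98$. This proves \eqref{eq:twelve} for $r \geq 25$. The remaining values of $M(r)$ are listed below, and each of them satisfies \eqref{eq:twelve}.
\[
\begin{array}{c|ccccccccccc}
r    & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 \\ \hline
M(r) & 0 & 0 & 1 & 2 & 3 & 4 & 5  & 7  & 8  & 10 & 10
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
r    & 15 & 16 & 17 & 18 & 19 & 20 & 21 & 22 & 23 & 24 \\ \hline
M(r) & 11 & 12 & 13 & 13 & 15 & 15 & 17 & 18 & 19 & 19
\end{array}
\]

Next, $\varphi(v) \leq r/4$ for $v \geq 13$. Indeed, $\varphi(v) < 1$ if $r \leq 13$, and $\varphi(v) < r/13 + 1$ otherwise. Put $q' = 2\lceil q/2 \rceil \geq 12$. Proposition~\ref{prop:potential}(3) gives
\[ c([q]) \leq \Phi(q') < 3r + \frac12 + (q'-12)\,\frac r4 = \frac r2 \left\lceil \frac q2 \right\rceil + \frac12. \]
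Both $c([q])$ and $\frac r2 \lceil q/2 \rceil$ are multiples of $\frac12$, so $c([q]) \leq \frac r2 \lceil q/2 \rceil$.
\end{proof}

\begin{rem}\label{rem:asymptotic}
The \emph{asymptotic resurgence} $\rho_a(I)$ is the supremum of the ratios $s/r$ for which $I^{(st)} \not\subseteq I^{rt}$ for all $t \gg 0$ (see \cite{DFMS}). Letting $r \to \infty$ in Proposition~\ref{prop:potential}(3) shows that $\rho_a(\extr_q) \leq \frac74 + \sum_{v=5}^q \frac1v$ for $q \geq 4$, in line with the classical logarithmic bound for set cover \cite{Chv}. Thus $\rho_a(\extr_q) = O(\log q)$, while $\rho(\extr_q)$ grows linearly in $q$ and is already attained at $r=2$. For a fixed number of variables the situation is the opposite: by Theorem~\ref{thm:variables}, the extremal value $\theta_n$ is approached only as $r \to \infty$.
\end{rem}

\end{document}
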